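# Stability and Instability of All Solitary Waves of the Fokas-Lenells and Generalized Fokas-Lenells Equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We decide the orbital stability of every solitary wave of the generalized Fokas-Lenells equation $u_{xt}=u-i\sigma|u|^{2n}u_x$ for every real $n\ge 1/2$, including the waves with a power law tail. All of them are stable for $n\le1$ and unstable for $n\ge2$. For $1<n<2$ stability is lost at a single threshold, given by the maximum of an explicit hypergeometric expression, and the threshold wave is unstable. The results are unconditional, because we also solve the Cauchy problem in $H^1(\mathbb R)$.

## 1. Introduction

The Fokas-Lenells equation (FLE) [1,2] is an integrable model for short pulses in optical fibers [3]. Khare and Saxena [4] recently embedded it, as the case $n=1$, in the family

$$u_{xt}=u-i\sigma|u|^{2n}u_x,\qquad \sigma=\pm1,\qquad n=\tfrac12,1,\tfrac32,\dots \tag{1}$$

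They listed many exact travelling waves, four of them for general $n$. They asked whether their lists are exhaustive and whether the solutions are stable. We answer both questions for localized waves and all real $n\ge1/2$. Complex conjugation reverses $\sigma$, so we set $\sigma=1$.

A *solitary wave* is a solution $e^{-i\omega t}\Phi(x+at)$ with $a,\omega\in\mathbb R$ and $0\ne\Phi\in H^1(\mathbb R)$. Its orbit is $\mathcal O=\{e^{i\gamma}\Phi(\cdot+y):\gamma,y\in\mathbb R\}$. It is *stable* if, for every $\epsilon>0$, all data sufficiently close to $\Phi$ in $H^1$ give global solutions that stay within $H^1$ distance $\epsilon$ of $\mathcal O$. For $a>0$ put $z=\omega/(2\sqrt a)$.

**Theorem.** *Let $n\ge1/2$. A solitary wave exists exactly when $a>0$ and either $-1<z<1$, or $z=1$ and $n<2$. It is unique up to phase and translation, and its stability is as follows.*

| Power | Stable | Unstable |
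|---|---|---|
| $1/2\le n\le1$ | $-1<z\le1$ | none |
| $1<n<2$ | $-1<z<z_n$ | $z_n\le z\le1$ |
| $n\ge2$ | none | $-1<z<1$ |

*Here $(1+z_n)/(1-z_n)$ is the unique critical point on $(0,\infty)$ of*

$$Y(\xi)=\xi^{1/n-1/2}\,{}_2F_1\!\left(\tfrac12,\tfrac1n;\tfrac1n+\tfrac12;-\xi\right). \tag{2}$$

*In each unstable case the solutions with data $(1+\delta)\Phi$, for all small $\delta>0$, leave a fixed neighborhood of $\mathcal O$ in finite time.*

We know of no earlier stability theorem for these waves, even for $n=1$. For the FLE, global solutions have been constructed in $H^3\cap H^{2,1}$ by inverse scattering [5], a method not available for general $n$.

The closest work concerns the generalized derivative nonlinear Schrödinger equation $iu_t+u_{xx}+i|u|^{2n}u_x=0$. After a dilation it has the same profiles as Eq. (1), so the profiles themselves are not new. Colin and Ohta [6] proved their stability under that flow for $n=1$, $|z|<1$. Liu, Simpson and Sulem [7] found the analogous threshold, assuming the existence of solutions and fixing one sign numerically. The threshold wave was treated in [8,9,10], and the case $z=1$ in [11,12,13].

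Those theorems do not apply to Eq. (1). Its flow is different, it contains the unbounded operator $\partial_x^{-1}$, and it conserves the $L^2$ norm of $u_x$ instead of that of $u$. We indicate borrowed ideas where they are used.

The paper is arranged as follows. In Sec. 2 we find all solitary waves and locate the threshold analytically. In Sec. 3 we solve the Cauchy problem. Stability is proved in Sec. 4 and instability in Sec. 5, and Sec. 6 lists open problems. The algebraic soliton of the FLE needs the Lax pair and is treated in Appendix A.

## 2. The Solitary Waves and Their Invariants

Write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\operatorname{Re}\int f\bar g$ and $F(u)=-i|u|^{2n}u_x$. Define

$$P=\tfrac12\|u_x\|^2,\qquad Q=\tfrac12\langle iu_x,u\rangle,\qquad H=\tfrac12\|u\|^2+\frac1{2n+2}\int|u|^{2n}\operatorname{Im}(\bar uu_x)\,dx .$$

These functionals are $C^1$ on $H^1$, with $P'=-u_{xx}$, $Q'=iu_x$ and $H'=u+F(u)$. Thus Eq. (1) reads $u_{xt}=H'(u)$. With

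$$S=H+aP+\omega Q,$$

the profile equation is $S'(\Phi)=0$, that is,

$$a\Phi''-i\omega\Phi'=\Phi-i|\Phi|^{2n}\Phi'. \tag{3}$$

### 2.1 The Complete List

If $a=0$, multiplying Eq. (3) by $\bar\Phi'$ and taking real parts gives $(|\Phi|^2)'=0$, which is impossible. If $a\neq0$, then $\Phi\in H^2$. We multiply by $\bar\Phi'$ and by $\bar\Phi$, take real and imaginary parts respectively, and integrate:

$$a|\Phi'|^2=|\Phi|^2,\qquad a\operatorname{Im}(\bar\Phi\Phi')=\frac\omega2|\Phi|^2-\frac{|\Phi|^{2n+2}}{2n+2}. \tag{4}$$

Hence $a>0$ and $\Phi$ has no zero. Put

$$R=\sqrt a+\frac\omega2,\qquad E=\sqrt a-\frac\omega2,\qquad \mu=\frac1n,$$

and, as functions of a modulus $\rho$,

$$r=\frac{\rho^{2n}}{2n+2},\qquad k=\frac{\omega/2-r}{a},\qquad h=\frac{\sqrt{(R-r)(E+r)}}{a}.$$

Note that $a(k^2+h^2)=1$. For $\Phi=\phi e^{i\theta}$, Eq. (4) becomes

$$\theta'=k(\phi),\qquad \phi'^2=h(\phi)^2\phi^2. \tag{5}$$

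This forces $-E\le r\le R$. Since $r$ takes arbitrarily small positive values, $R>0$ and $E\ge0$, that is, $-1<z\le1$. The maximum of $\phi$ must be

$$\rho_*=[(2n+2)R]^{\mu/2}.$$

Normalize so that $\Phi(0)=\rho_*$. Then Eq. (5) fixes $\Phi'(0)$, so Eq. (3) has at most one such solution.

**Solution I** ($-1<z<1$)

$$\Phi(y)=\rho_*e^{i\omega y/2a}\Big[\cosh\beta y+i\sqrt{R/E}\,\sinh\beta y\Big]^{-\mu},\qquad \beta=\frac{n\sqrt{RE}}a . \tag{6}$$

**Solution II** ($z=1$)

$$\Phi(y)=\rho_*e^{2iy/R}\,(1+4iny/R)^{-\mu}. \tag{7}$$

Both satisfy Eq. (5) by substitution, and differentiating Eq. (4) gives back Eq. (3) because $\phi'\ne0$ for $y\ne0$. Solution II belongs to $H^1$ exactly when $n<2$. This proves the first part of the Theorem. The pulses given in [4] for general $n$ correspond to $-1<z\le0$ and $z=1$.

### 2.2 The Threshold

We use $(R,E)$ as coordinates, so that $\sqrt a=(R+E)/2$ and $\omega=R-E$. Subscripts $R,E$ denote partial derivatives. Let $c_n=(2n+2)^\mu/(2n)$. Changing variables by Eq. (5), we find on the wave

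$$P=c_n\int_0^R\frac{r^{\mu-1}\,dr}{\sqrt{(R-r)(E+r)}},\qquad \sqrt aP\pm Q=c_n\int_0^Rr^{\mu-1}\Big(\frac{E+r}{R-r}\Big)^{\pm1/2}dr. \tag{8}$$

We also define

$$d(R,E)=2a\int_0^{\rho_*}h\rho\,d\rho=2c_n\int_0^Rr^{\mu-1}\sqrt{(R-r)(E+r)}\,dr .$$

Differentiation gives $d_R=\sqrt aP+Q$ and $(\sqrt aP-Q)_R=P/2$. For $E>0$ it also gives $(\sqrt aP+Q)_E=P/2$ and $P_E<0$. Hence

$$d_R=\sqrt aP+Q>0,\qquad Q_R=\sqrt aP_R,\qquad Q_E=-\sqrt aP_E\quad(\text{the last for }E>0). \tag{9}$$

**Lemma 1.** *The number $z_n$ is well defined. We have $P_R>0$ in the cases listed as stable, except at $n=z=1$. We have $P_R<0$ in the cases listed as unstable, except at $z=z_n$, where $P_R=0>P_{RR}$.*

*Proof.* Setting $r=Rs$ gives

$$P=c_nR^{\mu-1/2}\int_0^1\frac{s^{\mu-1}\,ds}{\sqrt{(1-s)(E+Rs)}},\qquad \frac{RP_R}{P}=\mu-\frac12-\frac m2,$$

where $m$ is the mean of $Rs/(E+Rs)$ weighted by the integrand. We have $0<m<1$ if $E>0$, and $m=1$ if $E=0$. This settles everything except $1<n<2$ with $E>0$.

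In that case put $\xi=R/E=(1+z)/(1-z)$. By Euler's integral, $P$ is a positive constant times $E^{\mu-1}Y(\xi)$. Now $m\to0$ as $\xi\to0$, and $m\to1$ as $\xi\to\infty$ by dominated convergence. So $Y'>0$ for small $\xi$ and $Y'<0$ for large $\xi$. With $\vartheta=\xi\,d/d\xi$, the hypergeometric equation reads

$$(\vartheta-\mu+\tfrac12)\vartheta Y+\xi(\vartheta+1-\mu)(\vartheta+\tfrac12)Y=0 .$$

At a critical point it gives $(1+\xi)\vartheta^2Y=-\tfrac12(1-\mu)\xi Y<0$. Every critical point is therefore a nondegenerate maximum, and so there is exactly one. ∎

By Eqs. (8) and (9), the Hessian of $d$ in the variables $(a,\omega)$ has determinant $P_RP_E$. Lemma 1 thus also proves the sign that was found numerically in [7].

## 3. The Cauchy Problem in $H^1$

The difficulty is that $\partial_x^{-1}F(u)$ need not lie in $L^2$. We overcome it with a smoothing estimate in mixed norms, of the kind used for KdV equations in [14].

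Let $I=[0,T]$ with $T\le1$. For $u\in C(I;H^1)$ and a forcing term $f$, put

$$\|u\|_{\mathcal X}=\sup_I\|u(t)\|+\|u_x\|_{L^2_xL^\infty_t},\qquad \|f\|_{\mathcal Y}=\|f\|_{L^1_xL^2_t}+\|f\|_{L^2_{x,t}}.$$

The first norm dominates $\sup|u|$ and $\sup_I\|u\|_{H^1}$.

**Lemma 2.** *For $u_0\in H^1$ and $f\in\mathcal Y$, the problem $u_{xt}=u+f$, $u(0)=u_0$ has a unique solution in $C(I;H^1)$. It satisfies $\|u\|_{\mathcal X}\le C(\|u_0\|_{H^1}+\|f\|_{\mathcal Y})$, with $C$ independent of $T$.*

*Proof.* First take $\hat u_0\in C_c^\infty(\mathbb R\setminus\{0\})$ and $f\in C_c^\infty(\mathbb R\times(0,T))$. Such data are dense. Let $U(t)$ be the unitary Fourier multiplier $e^{t/(i\xi)}$. Duhamel's formula, integrated by parts in time, gives

$$u(t)=U(t)u_0-f(t)+\int_0^tU(s)f_t(t-s)\,ds .$$

So $u\in C^1(I;H^j)$ for every $j$. The equation implies

$$\partial_x|u_t|^2=\partial_t|u|^2+2\operatorname{Re}(f\bar u_t).$$

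Put $K=\|u_t\|_{L^\infty_xL^2_t}<\infty$ and integrate over $(x,\infty)\times(0,t)$:

$$\int_0^t|u_t(x,s)|^2ds+\int_x^\infty|u(y,t)|^2dy\le\|u_0\|^2+2K\|f\|_{L^1_xL^2_t}.$$

It follows that

$$\max\Big(K,\ \sup_I\|u(t)\|\Big)\le\|u_0\|+2\|f\|_{L^1_xL^2_t}. \tag{10}$$

Also $\sup_t|u_x|\le|u_0'|+\int_0^T(|u|+|f|)\,dt$. This proves the estimate, and existence follows by density.

The difference of two solutions satisfies $i\xi\hat u(t)=\int_0^t\hat u\,ds$. By Gronwall's inequality it vanishes on $|\xi|>\epsilon$ for every $\epsilon>0$. ∎

**Proposition 3.** *For $n\ge1/2$ and $u_0\in H^1$, Eq. (1) has a unique maximal solution that is continuous in time with values in $H^1$. It depends continuously on $u_0$ and conserves $H,P,Q$. It is global if $\|u(t)\|_\infty$ stays bounded.*

*Proof.* Suppose $\|u\|_{\mathcal X},\|v\|_{\mathcal X}\le M$. Since $2n\ge1$,

$$|F(u)-F(v)|\le CM^{2n-1}\big(|u|\,|u_x-v_x|+|u-v|\,|v_x|\big).$$

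Hölder's inequality gives

$$\|uv_x\|_{\mathcal Y}\le\big(\|u\|_{L^2_{x,t}}+T^{1/2}\sup|u|\big)\|v_x\|_{L^2_xL^\infty_t}\le2T^{1/2}\|u\|_{\mathcal X}\|v\|_{\mathcal X}.$$

Hence $\|F(u)-F(v)\|_{\mathcal Y}\le CT^{1/2}M^{2n}\|u-v\|_{\mathcal X}$. Lemma 2 and the contraction principle give existence and Lipschitz dependence, for a time depending only on $\|u_0\|_{H^1}$.

Any solution in $C(I;H^1)$ has $u_x\in C^1(I;L^2)$ and so lies in $\mathcal X$, which gives uniqueness. Negative times follow from the symmetry $u\mapsto\bar u(-x,-t)$.

Since $u_x\in C^1(I;L^2)$, difference quotients give

$$\dot P=\langle u_x,u+F(u)\rangle=0,\qquad \dot Q=\langle i(u+F(u)),u\rangle=0 .$$

For $H$, approximate $(u_0,F(u))$ in $H^1\times\mathcal Y$ by smooth data $(u_{0j},f_j)$ as in Lemma 2. The corresponding solutions $u_j$ tend to $u$ in $\mathcal X$. Since $\langle\partial_x\partial_tu_j,\partial_tu_j\rangle=0$,

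$$H(u_j(t))-H(u_{0j})=\int_0^t\langle F(u_j)-f_j,\partial_tu_j\rangle\,ds .$$

The right side tends to zero, because $F(u_j)-f_j\to0$ in $L^1_xL^2_t$ while Eq. (10) bounds $\partial_tu_j$ in $L^\infty_xL^2_t$.

Finally, $\|u\|^2\le2H+\|u\|_\infty^{2n}\|u\|\sqrt{2P}$. Thus bounds on $H$, $P$ and $\|u\|_\infty$ bound the $H^1$ norm. ∎

## 4. Stable Solitary Waves

We show that the single number $\|u(t)\|_\infty$ controls the distance to the orbit. The tool is a Bogomolny decomposition [15]. A constraint on the extreme value of the modulus has been used before for black solitons [16].

**Lemma 4.** *Let $\Phi$ be any solitary wave.*

*(i) If $\|u\|_\infty=\rho_*$, then $S(u)\ge d=S(\Phi)$.*

*(ii) If $\|u_j\|_\infty\to\rho_*$ and $(H,P,Q)(u_j)\to(H,P,Q)(\Phi)$, then $\operatorname{dist}_{H^1}(u_j,\mathcal O)\to0$.*

*Proof.* (i) We may assume $u(0)=\rho_*$. Evaluate $k$ and $h$ at $\rho=|u|$. Completing the square twice gives

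$$S(u)=\frac a2\int\big(|u_x-iku|^2+h^2|u|^2\big)dx=\frac a2\big\|u_x-(ik-h\operatorname{sgn}x)u\big\|^2+d. \tag{11}$$

Here we used $-a\int h\rho\rho_x\operatorname{sgn}x\,dx=2a\int_0^{\rho_*}h\rho\,d\rho$. For $u=\Phi$ the square vanishes by Eq. (5).

(ii) The sequence is bounded in $H^1$ by the last step of Proposition 3. After translating, rotating and multiplying by constants tending to $1$, we have $u_j(0)=\|u_j\|_\infty=\rho_*$. The square in Eq. (11) then tends to zero. Every subsequence has a further subsequence converging weakly in $H^1$ and locally uniformly to a solution of

$$u_x=(ik-h\operatorname{sgn}x)u,\qquad u(0)=\rho_* .$$

Thus $|u|=\rho_*$ on a bounded interval $[x_-,x_+]$ containing $0$. Separation of variables gives $|u|=\phi(x-x_\pm)$ on its two sides. Since $a|u_x|^2=|u|^2$,

$$P(u)=P(\Phi)+(x_+-x_-)\rho_*^2/(2a).$$

But $P(u)\le\lim P(u_j)=P(\Phi)$. Therefore $x_\pm=0$ and $u=\Phi$. Moreover $\|u_j'\|\to\|\Phi'\|$, and Eq. (11) gives $\|u_j\|=\sqrt a\|u_j'\|+o(1)\to\|\Phi\|$. So the convergence is strong. ∎

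Say that the amplitude is *trapped* if, for each $\epsilon>0$, all data close enough to $\Phi$ satisfy $\big|\|u(t)\|_\infty-\rho_*\big|\le\epsilon$ as long as the solution exists. By Proposition 3 and Lemma 4(ii), trapping implies stability.

We obtain trapping from two barriers, in the manner of [17,6]. Let $S_\tau$ be the functional $S$ with parameters $(R+\tau,E)$, and put

$$g(\tau)=d(R+\tau,E)-S_\tau(\Phi).$$

By Eq. (9),

$$g'(\tau)=\big(\sqrt a+\tfrac\tau2\big)\big[P(R+\tau,E)-P(R,E)\big]+Q(R+\tau,E)-Q(R,E),$$

so that

$$g(0)=g'(0)=0,\qquad g''(0)=2\sqrt aP_R. \tag{12}$$

Suppose $P_R>0$ and fix a small $\tau>0$. Then $g(\pm\tau)>0$. For $u_0$ near $\Phi$, conservation gives $S_{\pm\tau}(u(t))<d(R\pm\tau,E)$ for all $t$.

By Lemma 4(i), the continuous function $\|u(t)\|_\infty$ never takes either value $\rho_*(R\pm\tau)$. It starts between them, and so it stays between them. Since $\tau$ is arbitrarily small, the amplitude is trapped. With Lemma 1 this proves all the stable cases except $n=z=1$.

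## 5. Unstable Solitary Waves

Now $n>1$. The function $|u|^{2n}\bar u$ is $C^3$, so $S$ is $C^3$ on $H^1$. Let $B(\psi,\chi)=\langle S''(\Phi)\psi,\chi\rangle$, and let $G=\sqrt aP+Q$ with $a$ held fixed. Homogeneity and $S'(\Phi)=0$ give

$$S(\lambda\Phi)=\frac dn\big[(n+1)\lambda^2-\lambda^{2n+2}\big].$$

Hence $B(\Phi,\Phi)<0$, and $u_0=(1+\delta)\Phi$ has $S(u_0)<d$. Differentiating Eq. (3) gives

$$S''(\Phi)\Phi_R=-G'(\Phi),\qquad S''(\Phi)\Phi_E=-(\sqrt aP'-Q')(\Phi), \tag{13}$$

the second for $E>0$. We also need the implication

$$\operatorname{Re}\psi(0)=0\ \Longrightarrow\ B(\psi,\psi)\ge0. \tag{14}$$

To prove it, note that $|\Phi|$ attains its maximum only at $0$, so

$$\|\Phi+s\psi\|_\infty=\rho_*+s\operatorname{Re}\psi(0)+o(s). \tag{15}$$

If $\operatorname{Re}\psi(0)=0$, a factor $1+o(s)$ restores the maximum to $\rho_*$. Lemma 4(i) then gives $d\le d+\tfrac12s^2B(\psi,\psi)+o(s^2)$.

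### 5.1 A Lyapunov Function

We adapt the construction of [18]. The functions $P'(\Phi)$ and $Q'(\Phi)$ are linearly independent over $\mathbb R$, since otherwise $|\Phi'|$ would be constant. Choose $\chi_1,\chi_2\in C_c^\infty$ dual to them.

By the implicit function theorem, each $u$ within a small distance $\epsilon$ of $\mathcal O$ has a unique representative $w=e^{i\gamma}u(\cdot+y)$ near $\Phi$ with

$$\langle w_x-\Phi',\chi_j\rangle=0\quad(j=1,2), \tag{16}$$

and $\|w-\Phi\|_{H^1}\le C\epsilon$. These conditions are smooth in $(\gamma,y,u_x)\in\mathbb R^2\times L^2$. So $\gamma$ and $y$ are $C^1$ along a solution, and in $H^{-1}$

$$\partial_tw_x=H'(w)+\dot\gamma Q'(w)-\dot yP'(w).$$

Call $\psi\in H^1$ *tangent* if $\langle P'(\Phi),\psi\rangle=\langle Q'(\Phi),\psi\rangle=0$. For such $\psi$ there is a smooth map $\eta(w)=\psi+b_1(w)\chi_1+b_2(w)\chi_2$, with $\eta(\Phi)=\psi$, that is orthogonal to $P'(w)$ and $Q'(w)$. By Eq. (16), the function $A(t)=\langle w_x,\psi\rangle$ satisfies

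$$\dot A=\langle\partial_tw_x,\eta(w)\rangle=\langle S_\tau'(w),\eta(w)\rangle\quad\text{for any }\tau. \tag{17}$$

A solution that stays near $\mathcal O$ exists for all $t\ge0$ and has bounded $A$. To prove instability it therefore suffices to bound the continuous function $\dot A$ away from zero.

**Lemma 5.** *If some tangent $\psi$ has $B(\psi,\psi)<0$, then the instability statement of the Theorem holds.*

*Proof.* By Eq. (14), $\operatorname{Re}\psi(0)\ne0$. By Eq. (15) we can fix $s_0>0$ so that the two numbers $\|\Phi\pm s_0\psi\|_\infty$ lie strictly on opposite sides of $\rho_*$. We may also require $\partial_s^2S(\Phi+s\psi)<0$ for $|s|\le s_0$. For small $\epsilon$, both properties persist with $w,\eta(w)$ in place of $\Phi,\psi$.

Thus $\|w+s\eta\|_\infty=\rho_*$ for some $|s|<s_0$. Lemma 4(i) and concavity give

$$d\le S(w+s\eta)\le S(u_0)+s\dot A .$$

Hence $|\dot A|\ge(d-S(u_0))/s_0>0$. ∎

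### 5.2 Case I: $z<1$ and $P_R<0$

By Eqs. (9) and (13),

$$B(\Phi_R,\Phi_R)=-2\sqrt aP_R>0,\qquad B(\Phi_E,\Phi_E)=-2\sqrt aP_E>0,\qquad B(\Phi_R,\Phi_E)=0 .$$

Let $\psi$ be $\Phi$ minus its $B$-orthogonal projection on the span of $\Phi_R,\Phi_E$. Then $\psi$ is tangent by Eq. (13), and $B(\psi,\psi)\le B(\Phi,\Phi)<0$. Lemma 5 applies.

### 5.3 Case II: $z=1$ and $1<n<2$

Here $\Phi_R\notin H^1$, and as in [12] we must approximate it. Put $D=\partial_y-2i/R$ and $\langle y\rangle=(1+y^2)^{1/2}$. Let $\mathcal V$ be the space with norm $\|D\psi\|+\|\langle y\rangle^{-1}\psi\|$. Cutting off and mollifying shows that $C_c^\infty$ is dense in $\mathcal V$.

The quadratic part of $S$ is $\frac a2\|Du\|^2$, and the remaining coefficients of $B$ are $O(\langle y\rangle^{-2})$. So $B$ is continuous on $\mathcal V$. From Eq. (7),

$$\Phi_R=O(\langle y\rangle^{1-\mu}),\qquad D\Phi_R=O(\langle y\rangle^{-\mu}),\qquad G'(\Phi)=-\sqrt aD\Phi'=O(\langle y\rangle^{-1-\mu}).$$

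Since $\mu>1/2$, we have $\Phi_R\in\mathcal V$, and $\ell=\langle G'(\Phi),\cdot\rangle$ is continuous on $\mathcal V$. By Eq. (13), $B(\Phi_R,\cdot)=-\ell$.

The densities of $P$ and $Q$ on the waves (7) are $\phi^2/2a$ and $-\theta'\phi^2/2$. Their $R$-derivatives are $O(\langle y\rangle^{-2\mu})$, locally uniformly in $R$. We may therefore differentiate under the integral and then integrate by parts, the boundary terms being $O(|y|^{1-2\mu})$. This gives $\ell(\Phi_R)=\sqrt aP_R+Q_R$, and so $B(\Phi_R,\Phi_R)=-2\sqrt aP_R>0$.

Subtracting from $\Phi$ its $B$-projection on $\Phi_R$ yields $\psi_0\in\ker\ell$ with $B(\psi_0,\psi_0)<0$.

It remains to impose the second constraint. Take a nonzero $b\ge0$ in $C_c^\infty(1,2)$. The functions $b_L=L^{1/2}b(y/L)e^{i\theta(y)}$ are bounded in $\mathcal V$ as $L\to\infty$, whereas

$$|\langle Q'(\Phi),b_L\rangle|=L^{1/2}\Big|\int\theta'\phi\,b(y/L)\,dy\Big|\ge cL^{3/2-\mu}\to\infty .$$

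So $Q'(\Phi)$ is unbounded on $C_c^\infty$ in the norm of $\mathcal V$. It is then also unbounded on $C_c^\infty\cap\ker\ell$, which is dense in $\ker\ell$. The kernel of an unbounded functional is dense. Hence $\psi_0$ is a limit in $\mathcal V$ of tangent test functions, and one of them satisfies the hypothesis of Lemma 5.

### 5.4 Case III: $z=z_n$

We follow the modulation strategy of [9,10]. First we show that $B$ is coercive on

$$\mathcal Z=\{v\in H^1:\ B(\Phi,v)=\langle v_x,\chi_1\rangle=\langle v_x,\chi_2\rangle=0\}.$$

By Eq. (14), $B$ has no negative definite plane. Since $B(\Phi,\Phi)<0$, it is nonnegative on the $B$-complement of $\Phi$, and vanishes there only on $\ker S''(\Phi)$.

At infinity, $S''(\Phi)v=0$ tends exponentially fast to an equation with characteristic roots $(i\omega\pm2\sqrt{RE})/(2a)$. So the kernel has real dimension at most two, and is spanned by $i\Phi$ and $\Phi'$ (compare [7]). It meets $\mathcal Z$ only at $0$. Finally, $B$ is a coercive form plus a weakly continuous one, so positivity on $\mathcal Z$ implies coercivity there.

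Let $\Phi_\tau$ be the wave with parameters $(R+\tau,E)$, normalized by Eq. (16). Since $B(\Phi,\Phi_R)=-2G(\Phi)\ne0$, we can write

$$w=\Phi_\tau+v,\qquad v\in\mathcal Z,\qquad |\tau|+\nu\le C\epsilon,\quad\text{where }\nu=\|v\|_{H^1}.$$

By Eq. (12), $g(\tau)=O(|\tau|^3)$. Also $S_\tau'(\Phi)=O(\tau)$. Coercivity and conservation therefore give

$$c\nu^2\le S_\tau(w)-S_\tau(\Phi_\tau)=S_\tau(u_0)-S_\tau(\Phi)-g(\tau)\le C(\delta^2+\delta|\tau|+|\tau|^3). \tag{18}$$

Take $\psi=\Phi_R$, which is tangent because $P_R=Q_R=0$. By Eqs. (17) and (13),

$$\dot A=-\langle G'(\Phi),v\rangle+O(\nu^2+|\tau|\nu)=G(\Phi_\tau)-G(u_0)+O(\nu^2+|\tau|\nu).$$

Here $G(u_0)=(1+\delta)^2G(\Phi)$ and $G(\Phi)>0$. By Eq. (9) and Lemma 1,

$$G(\Phi_\tau)=G(\Phi)-\kappa\tau^2+O(|\tau|^3),\qquad \kappa=-\sqrt aP_{RR}>0 .$$

Young's inequality and Eq. (18) now give

$$\dot A\le-2\delta G(\Phi)-\tfrac\kappa2\tau^2+C(\delta^2+\delta|\tau|+|\tau|^3)\le-\delta G(\Phi),$$

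for a fixed small $\epsilon$ and all small $\delta>0$. This completes the unstable cases.

## 6. Conclusions and Open Problems

Together with Appendix A, we have found all solitary waves of Eq. (1) and decided their stability for every $n\ge1/2$. Among the powers considered in [4], all these waves are stable for $n=1/2$ and $n=1$, and all are unstable for $n\ge2$. Only $n=3/2$ has waves of both kinds. The following questions are not treated here.

1. Which periodic waves, and which waves on a nonzero background, are stable for general $n$?
2. Are the corresponding waves of the nonlocal FLE stable? Its invariants are not real valued, so Lemma 4 does not apply.
3. Does the instability for $n>1$ lead to blow-up?

## Appendix A: Stability in Case $n=1$ and $z=1$

For $n=1$, write $\Phi_a$ for the wave (7). Eq. (8) and $S(\Phi_a)=d=2\pi a$ give

$$(H,P,Q)(\Phi_a)=(0,2\pi,0),\qquad \|\Phi_a\|_\infty^2=8\sqrt a,\qquad \|\Phi_a'\|_\infty^2=8/\sqrt a .$$

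The three invariants do not detect $a$, so we use an eigenvalue of the Lax operator. Shen, Wu and Yang [13] used this strategy for the derivative nonlinear Schrödinger equation, with potentials close in $H^1$. Our potential $q=u_x$ is close only in $L^2$, and we give a direct proof.

By the scaling $u\mapsto s^{-1/2}u(sx,t/s)$, it suffices to treat

$$\Phi=\Phi_1=\frac{\sqrt8\,e^{ix}}{1+2ix}.$$

With $\zeta=\lambda^2$, the Lax pair [2] is $\Psi_x=\mathsf U\Psi$, $\Psi_t=\mathsf V\Psi$, where

$$\mathsf U=\begin{pmatrix}-i\zeta&\lambda q\\-\lambda\bar q&i\zeta\end{pmatrix},\qquad \mathsf V=\frac i2\begin{pmatrix}\frac1{2\zeta}-|u|^2&-u/\lambda\\-\bar u/\lambda&|u|^2-\frac1{2\zeta}\end{pmatrix}.$$

For $\lambda$ in the open first quadrant, call $\zeta$ an *eigenvalue* of $q$ if $\Psi_x=\mathsf U\Psi$ has a nonzero $H^1$ solution. Eigenvalues are conserved by $H^1$ solutions of the FLE. Indeed, solve $\Psi_t=\mathsf V\Psi$ in $H^1$, starting from an eigenfunction. Since $\mathsf U_t-\mathsf V_x+[\mathsf U,\mathsf V]=0$, the function $\Psi_x-\mathsf U\Psi$ solves the same linear equation in $L^2$ and stays zero.

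The left Jost solution is $e^{-i\zeta x}(f,\lambda p)$, where

$$f'=\zeta qp,\qquad p'=2i\zeta p-\bar qf,\qquad (f,p)(-\infty)=(1,0).$$

Eliminating $p$ gives a Volterra equation whose kernel $\zeta q(y)e^{2i\zeta(y-y')}\bar q(y')$, $y'<y$, has $L^1$ norm at most $|\zeta|\|q\|^2/(2\operatorname{Im}\zeta)$. Hence $f$ depends continuously on $q\in L^2$, uniformly in $x$ and locally uniformly in $\operatorname{Im}\zeta>0$.

Wronskians are constant, so an eigenfunction is a multiple of this solution and of its counterpart at $+\infty$. In particular $|\Psi_2/\Psi_1|$ tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$.

**Lemma 6.** *Every eigenvalue satisfies $4\arg\zeta\le\|q\|^2$. Suppose $q_j\to\Phi_a'$ in $L^2$, and $q_j$ has an eigenvalue $\zeta_j$ with $|\zeta_j|\le1$ and $\arg\zeta_j\to\pi$. Then $|\zeta_j|\to1/(2\sqrt a)$.*

The inequality is known from the trace formula [19]. We need its remainder term.

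*Proof.* For an eigenfunction put

$$Z=\bar\lambda|\Psi_1|^2+\lambda|\Psi_2|^2,\qquad W=-\frac{4\operatorname{Im}\zeta\;\Psi_1\bar\Psi_2}{Z},\qquad J=\operatorname{Im}\zeta\;\frac{\bar\lambda|\Psi_1|^2-\lambda|\Psi_2|^2}{Z}.$$

Then $\operatorname{Re}Z>0$, $|J|\le2|\zeta|$ and $\operatorname{Im}J=-|W|^2/8$. Moreover $\|W\|_\infty=4\operatorname{Im}\lambda$, the maximum being attained where $|\Psi_1|=|\Psi_2|$. Differentiation gives

$$\frac{Z'}Z=2J+\frac i2\bar qW,\qquad W'=4Jq-\Big(2i\operatorname{Re}\zeta+\frac{Z'}Z\Big)W .$$

The first identity yields $4(\arg Z)'=|q|^2-|q-W|^2$. Since $\arg Z$ runs from $-\arg\lambda$ to $\arg\lambda$,

$$\|q\|^2=4\arg\zeta+\|q-W\|^2 .$$

The second yields $|W'|\le C(|W|+|q|)$ for $|\zeta|\le1$.

As $\|q_j\|^2\to4\pi$, the functions $W_j$ tend to $\Phi_a'$ in $L^2$ and are bounded in $H^1$. They therefore converge uniformly, and $16(\operatorname{Im}\lambda_j)^2\to8/\sqrt a$. ∎

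**Lemma 7.** *Let $\alpha<\pi$ be close to $\pi$. Every compactly supported $q$ sufficiently close to $\Phi'$ in $L^2$ has an eigenvalue in*

$$\Omega=\{\tfrac14<|\zeta|<1,\ \alpha<\arg\zeta<\pi\}.$$

*Proof.* For such $q$ the function $f$ is entire in $\zeta$, and the zeros of $f(+\infty,\cdot)$ in $\Omega$ are eigenvalues. We first show that $f(x,\zeta)\ne0$ for all $x$ when $\zeta$ lies on the real side or on the two arcs of $\partial\Omega$.

For $\zeta<0$ we have $|f|^2+\zeta|p|^2=1$, so $|f|\ge1$. Elsewhere, a zero at $x$ makes $\zeta$ an eigenvalue of $q\mathbf 1_{(-\infty,x)}$. Suppose there were such zeros with $q_j\to\Phi'$, $\arg\zeta_j\to\pi$ and $|\zeta_j|\in\{\frac14,1\}$. The truncated potentials would have squared norms at least $4\arg\zeta_j\to4\pi$, so they too would tend to $\Phi'$. Lemma 6 would then give $|\zeta_j|\to\frac12$, a contradiction.

On these three sides, the increment of $\arg f(\cdot,\zeta)$ over $\mathbb R$ is therefore a continuous branch of $\arg f(+\infty,\zeta)$. For $q=\Phi'$, substitution shows that

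$$f=\frac{2ix+(1-2\zeta)/(1+2\zeta)}{2ix+1},\qquad p=-\frac{\bar\Phi}{1+2\zeta}.$$

Its increment is $0$ for $|\zeta|<\frac12$ and $-2\pi$ for $|\zeta|>\frac12$, and $f(+\infty,\zeta)=1$.

Now fix $\alpha$ and take $q$ close to $\Phi'$. The increments at the corners $\frac14e^{i\alpha}$ and $e^{i\alpha}$ are close to $0$ and $-2\pi$. On the fourth side, $f(+\infty,\zeta)$ is close to $1$. So $f(+\infty,\cdot)$ has winding number one on $\partial\Omega$, and it has a zero inside. ∎

Suppose finally that the amplitude is not trapped. By density and continuous dependence, there are $a\ne1$, data $u_j(0)\in C_c^\infty$ tending to $\Phi$ in $H^1$, and times $t_j$ with $\|u_j(t_j)\|_\infty=\|\Phi_a\|_\infty$. Since $\Phi_a$ and $\Phi$ have the same invariants, Lemma 4(ii) gives $u_j(t_j)\to\Phi_a$ after translations and phase rotations. These operations do not change eigenvalues.

By Lemma 7, $\partial_xu_j(0)$ has eigenvalues $\zeta_j$ with $|\zeta_j|<1$ and $\arg\zeta_j\to\pi$. They are also eigenvalues of $\partial_xu_j(t_j)$. Lemma 6 gives both $|\zeta_j|\to\frac12$ and $|\zeta_j|\to1/(2\sqrt a)$, which is impossible. The amplitude is therefore trapped, and the proof of the Theorem is complete. ∎
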